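\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Entire $s$-harmonic functions from one test function]
{One test function shows that entire $s$-harmonic functions are affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Fall and of Chen, D'Ambrosio and Li that entire $s$-harmonic functions are affine. The equation is tested only against translates and dilates of a single bump function. No Fourier transform, Poisson kernel, fundamental solution or regularity theory is needed.
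\end{abstract}

\maketitle

\section{Introduction}

For the Laplacian, Liouville's theorem is one paragraph away from the mean value property, as Nelson \cite{N} showed. For the fractional Laplacian, Bogdan, Kulczycki and Nowak \cite{BKN} proved that nonnegative entire $s$-harmonic functions are constant. The full classification is due to Fall \cite[Theorem 1.1]{F} and, independently, to Chen, D'Ambrosio and Li \cite[Theorem 1.3]{CDL}. The purpose of this note is to prove it directly from the definitions, which are recalled in Section \ref{s:prelim}.

\begin{theorem}\label{th:main}
Let $N\ge1$ and $s\in(0,1)$. If $u\in\calL^1_s$ is $s$-harmonic in $\R^N$, then $u$ agrees almost everywhere with an affine function. This function is constant if $s\le 1/2$.
\end{theorem}

The idea is the following. Take a radially nonincreasing bump function $\vp$, and let $\Psi(x)$ be the average of $\Ds\vp$ over the ball $B(0,|x|)$. The derivative in $r$ of $\Psi_r=r^{-N}\Psi(\cdot/r)$ is then the fractional Laplacian of a test function, so $u\star\Psi_r$ does not depend on $r$. Sending $r\to0$ identifies $u\star\Psi_r$ with $u$, once $\Psi$ is normalized. Sending $r\to\infty$ shows that it is affine.

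The shortest earlier proof that we know is the one in \cite[Section 3]{CDL}, which shows that $\widehat u$ is supported at the origin. It relies on the symbol of $\Ds$, on the Fourier transform of tempered distributions, and on the structure theorem for distributions supported at a point. It also needs the equation to be extended from $C_c^\infty$ to Schwartz test functions. That step is left implicit in \cite{CDL}, and it requires a density argument and a weighted estimate such as \cite[Lemma 2.1]{FW}. Our proof needs none of these four ingredients, only standard facts about the Lebesgue integral. On the other hand, it uses rotation invariance, whereas the Fourier method extends to anisotropic operators \cite{FW,GK}.

The last step of our argument, differentiating a mean value formula and letting the radius grow, is Fall's. He obtains that formula from the Poisson representation in balls, as regularized by Bogdan and Byczkowski \cite{BB}. Other known routes to such formulas go through the Caffarelli--Silvestre extension \cite{ABG} or the fundamental solution \cite{G,S}. The closest to ours is that of Silvestre \cite[Section 2]{S}, who applies $\Ds$ to a smoothed fundamental solution and compares the resulting averages at different scales. Integrating the dilates of a function of mean zero is the device behind Calder\'on's reproducing formula \cite{C}, and for $s=1$ our computation is a familiar proof of Weyl's lemma. What we contribute is the observation that any such $\vp$ yields a mean value kernel, and that the elementary identity \eqref{eq:flux} gives both its positivity and its decay. No result from the literature is used in the proof.

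We construct $\Psi$ in Section \ref{s:prelim} and prove Theorem \ref{th:main} in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

We write $B_\rho=B(0,\rho)$ and $f_t(x)=t^{-N}f(x/t)$ for $t>0$, and $\star$ denotes convolution. For $\vp\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:def}
\Ds\vp(x)=C_{N,s}\lim_{\e\to0}\int_{|x-y|>\e}\frac{\vp(x)-\vp(y)}{|x-y|^{N+2s}}\,dy,
\end{equation}
where the value of $C_{N,s}>0$ plays no role. This operator commutes with translations and orthogonal maps, and $(\Ds\vp)_t=t^{2s}\Ds(\vp_t)$.

Since $|2\vp(x)-\vp(x+h)-\vp(x-h)|\le C\min(1,|h|^2)$, and likewise for the derivatives of $\vp$, the limit in \eqref{eq:def} is uniform in $x$ and $\Ds\vp$ is smooth. Off the support of $\vp$ it equals $-C_{N,s}\int\vp(y)|x-y|^{-N-2s}dy$. Hence, for every multi-index $\g$,
\begin{equation}\label{eq:decay}
|D^\g\Ds\vp(x)|\le C(1+|x|)^{-N-2s-|\g|},
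\end{equation}
with $C=C(N,s,\g,\vp)$.

As in \cite{F}, $\calL^1_s$ consists of the measurable functions $u$ for which $(1+|x|)^{-N-2s}u$ is integrable on $\R^N$. Such a function is \emph{$s$-harmonic} in an open set $\Omega$ if $\int_{\R^N}u\,\Ds\vp\,dx=0$ for all $\vp\in C_c^\infty(\Omega)$.

From now on we fix a radial function $\vp\in C_c^\infty(B_1)$ that is nonincreasing in $|x|$ and has $\vp(0)>0$. We set
\begin{equation}\label{eq:Psi}
K=\Ds\vp,\qquad
\Psi(x)=\int_1^\infty K_t(x)\,\frac{dt}{t}=\int_0^1K(\tau x)\,\tau^{N-1}\,d\tau .
\end{equation}
Both functions are radial and smooth on $\R^N$.

\begin{lemma}\label{lem:kernel}
We have $\Psi(x)>0$ for $x\neq0$. Moreover, for every multi-index $\g$,
\[
|D^\g\Psi(x)|\le C(1+|x|)^{-N-2s-|\g|}\qquad\text{for all }x\in\R^N.
\]
\end{lemma}

\begin{proof}
Let $|x|=\rho>0$. We claim that
\begin{equation}\label{eq:flux}
N|B_1|\,\rho^N\,\Psi(x)=\int_{B_\rho}K\,dy
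=C_{N,s}\int_{|y|<\rho}\int_{|z|>\rho}\frac{\vp(y)-\vp(z)}{|y-z|^{N+2s}}\,dz\,dy .
\end{equation}
The first equality is integration in polar coordinates. For the second, integrate \eqref{eq:def} over $B_\rho$. For each $\e$, the contribution of $B_\rho\times B_\rho$ vanishes by antisymmetry. On the remaining region the integrand is nonnegative, so monotone convergence applies.

The right side of \eqref{eq:flux} is positive, and thus so is $\Psi(x)$. For $\rho>1$ it is at most $C(\rho-1)^{-2s}$, because $\vp$ is supported in $B_1$. Letting $\rho\to\infty$ gives $\int_{\R^N}K=0$. As $K$ is radial, this means that
\[
\Psi(x)=-\int_1^\infty K(\tau x)\,\tau^{N-1}\,d\tau\qquad\text{for }x\ne0 .
\]
Differentiating under the integral sign and using \eqref{eq:decay}, we find
\[
|D^\g\Psi(x)|\le C|x|^{-N-2s-|\g|}\int_1^\infty\tau^{-1-2s}\,d\tau .
\]
This is the required bound for $|x|\ge1$. For $|x|\le1$ it holds because $\Psi$ is smooth.
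\end{proof}

By the lemma, we may multiply $\vp$ by a positive constant so that $\int_{\R^N}\Psi=1$. After rescaling, the bound reads
\begin{equation}\label{eq:scaled}
|D^\g\Psi_r(x)|\le C\,r^{2s}(r+|x|)^{-N-2s-|\g|}\qquad\text{for all }r>0 .
\end{equation}
In particular, for $u\in\calL^1_s$ the function $u\star\Psi_r$ is smooth and can be differentiated under the integral sign.

\section{Proof of the main result}\label{s:proof}

\begin{lemma}\label{lem:mean}
If $u$ is $s$-harmonic in $\R^N$, then $u=u\star\Psi_R$ almost everywhere, for every $R>0$.
\end{lemma}

\begin{proof}
The function $K_t(x-\cdot)$ is the fractional Laplacian of the test function $t^{2s}\vp_t(x-\cdot)$. Hence $u\star K_t(x)=0$ for all $x$ and $t$. By \eqref{eq:Psi} we have $\Psi_r=\int_r^\infty K_t\,dt/t$. So for $0<r<R$, Fubini's theorem, justified by \eqref{eq:decay}, gives
\[
u\star\Psi_r-u\star\Psi_R=\int_r^R u\star K_t\,\frac{dt}{t}=0 .
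\]
It remains to note that $u\star\Psi_r\to u$ in $L^1(B_M)$ as $r\to0$, for every $M>0$. Indeed, let $v=u\,1_{B_{2M}}\in L^1(\R^N)$. Then $v\star\Psi_r\to v$ in $L^1(\R^N)$, since $\Psi$ is integrable with integral $1$. Also $(u-v)\star\Psi_r=O(r^{2s})$ uniformly on $B_M$, by \eqref{eq:scaled}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:mean}, after a change on a null set, $u$ is smooth and equals $u\star\Psi_R$ for every $R>0$. Then \eqref{eq:scaled} yields
\begin{equation}\label{eq:Cauchy}
|D^\g u(x)|=|u\star D^\g\Psi_R(x)|
\le C\,R^{2s-|\g|}\int_{\R^N}\frac{|u(y)|}{(R+|x-y|)^{N+2s}}\,dy .
\end{equation}
As $R\to\infty$, the integral tends to $0$ by dominated convergence. Therefore $D^\g u\equiv0$ whenever $|\g|\ge2s$. This covers $|\g|=2$ for every $s\in(0,1)$, and $|\g|=1$ when $s\le1/2$.
\end{proof}

\begin{remark}
The same argument gives interior regularity. If $u\in\calL^1_s$ is $s$-harmonic only in an open set $\Omega$, then $u\star K_t(x)=0$ still holds for $t<d(x):=\operatorname{dist}(x,\R^N\setminus\Omega)$. Hence $u=u\star\Psi_R$ almost everywhere in $\{d>R\}$. It follows that $u$ is smooth in $\Omega$ and satisfies \eqref{eq:Cauchy} for $R<d(x)$. This is a variant of the Cauchy-type estimate \cite[Lemma 3.1]{F}, in which the integral omits a ball around $x$.
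\end{remark}

\end{document}
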